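\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{cite}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\Xint#1{\mathchoice{\XXint\displaystyle\textstyle{#1}}{\XXint\textstyle\scriptstyle{#1}}{\XXint\scriptstyle\scriptscriptstyle{#1}}{\XXint\scriptscriptstyle\scriptscriptstyle{#1}}\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}\vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\newcommand{\mint}{\Xint-}
\newcommand{\snr}[1]{\lvert #1\rvert}
\newcommand{\RN}{\mathbb{R}^{N}}
\newcommand{\Mat}{\mathbb{R}^{N\times n}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\data}{\textnormal{\texttt{data}}}
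\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\dist}{dist}

\title[Direct proofs for $\omega$-minima]{Direct proofs of regularity for $\omega$-minima with $\varphi$-growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49N60, 35J60, 35J70}
\keywords{$\omega$-minima, Orlicz growth, fractional differentiability, partial regularity}

\begin{document}

\begin{abstract}
We give short proofs of De Filippis' fractional differentiability and partial regularity theorems for $\omega$-minima of functionals with $\varphi$-growth. The first proof uses no comparison problem and no Euler--Lagrange system. The second uses neither Caccioppoli's inequality nor Gehring's lemma.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
This note concerns the functionals
\begin{equation*}
\mathcal{F}(w,\Omega):=\int_{\Omega}f(x,w,Dw)\,dx,\qquad \cG(w,\Omega):=\int_{\Omega}g(x,Dw)\,dx,
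\end{equation*}
where $\Omega\subset\mathbb{R}^{n}$ is open, $n\ge2$, $w$ takes values in $\RN$, $N\ge1$, and the integrands behave like $\varphi(\snr{Dw})$ for an $N$-function $\varphi$. Write $k$ for either integrand. A map $u\in W^{1,\varphi}_{\loc}(\Omega,\RN)$ is an \emph{$\omega$-minimizer} if
\begin{equation}\label{min}
\int_{B_{r}}k(x,u,Du)\,dx\le(1+\omega(r))\int_{B_{r}}k(x,w,Dw)\,dx
\end{equation}
for every ball $B_{r}\Subset\Omega$ with $r\le1$ and every $w\in u+W^{1,\varphi}_{0}(B_{r},\RN)$. The notion goes back to Almgren \cite{A} and, for variational integrals, to Anzellotti \cite{An}. De Filippis \cite{DF} proved two regularity theorems for such maps, and we give simpler proofs of both. The hypotheses, which follow from those of \cite{DF}, are listed in Section \ref{assec}. In the statements, $\alpha$ is the H\"older exponent of the coefficients, $\omega(r)\le Lr^{\gamma}$, and $V_{\varphi}(z):=(\varphi'(\snr{z})/\snr{z})^{1/2}z$.

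\begin{theorem}\label{frac}
Assume \eqref{phi}, \eqref{assk} and \eqref{om}, and let $u$ be an $\omega$-minimizer of $\cG$. Then
\begin{equation*}
V_{\varphi}(Du)\in W^{\delta,2}_{\loc}(\Omega,\Mat)\cap L^{\frac{2n}{n-2\delta}}_{\loc}(\Omega,\Mat)\quad\text{for }0<\delta<\sigma:=\min\Big\{\alpha,\frac{\gamma}{2+\gamma}\Big\}.
\end{equation*}
\end{theorem}

This is \cite[Theorem 1]{DF}, with a misprint corrected; see Remark \ref{r1}. The proof there follows Kristensen and Mingione \cite{KM}. It solves a Dirichlet problem on each small ball and transfers to $u$ the difference quotient estimates of Diening and Ettwein \cite{DE} for the Euler--Lagrange system. We instead compose $u$ with a localized translation and with its inverse, and obtain the estimate from \eqref{min} and convexity alone. Energy comparison with localized translations is an idea of Savar\'e \cite{Sav}, see also \cite{San}, and opposite deformations were paired to cancel first order terms by Savin and Valdinoci \cite{SV}. Our choice of the radius comes from \cite{KM}. What we add is the use of identity \eqref{key}, which lets us absorb the error due to the coefficients and so reach the exponent $\alpha$ rather than $\alpha/2$.

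\begin{theorem}\label{reg}
Assume \eqref{phi} and \eqref{assk}--\eqref{om}, and let $u$ be an $\omega$-minimizer of $\mathcal{F}$. There are $\beta_{0},\beta',\varepsilon\in(0,1)$, depending only on $\data$ and $\gamma$, and an open set $\Omega_{u}\subset\Omega$ of full measure such that
\begin{equation*}
V_{\varphi}(Du)\in C^{0,\beta_{0}}_{\loc}(\Omega_{u},\Mat),\qquad Du\in C^{0,\beta'}_{\loc}(\Omega_{u},\Mat).
\end{equation*}
The set $\Omega_{u}$ is the largest open set on which $Du$ is continuous, and $x_{0}\in\Omega_{u}$ if and only if
\begin{equation}\label{rs}
\mint_{B_{\varrho}(x_{0})}\varphi(\snr{Du})\,dx<\varphi(\varepsilon/\varrho)\quad\text{for some }B_{\varrho}(x_{0})\Subset\Omega\text{ with }\varrho\le1.
\end{equation}
\end{theorem}

This is \cite[Theorem 2]{DF}; for the dependence of the constants see Remark \ref{r2}. The original proof uses the freezing scheme of \cite{GG,FH}, in which $u$ is compared with the minimizer $v$ of a frozen functional having the same boundary values. The difficulty is that $u$ and $v$ are close to a constant only on average, so their energy might concentrate where freezing is inaccurate. In \cite{DF} this is excluded by higher integrability of $Du$ and $Dv$. That takes two Caccioppoli inequalities, an iteration lemma, and Gehring's lemma both in the interior and up to the boundary. Six error terms are then estimated in each of two regimes. Later work on related problems, such as \cite{HO,CZ}, also relies on higher integrability.

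We avoid all of these steps. After subtracting its mean, we replace $u$ by
\begin{equation*}
\bar{u}:=\lambda u,\qquad\lambda:=\frac{\ell}{\ell+\snr{u}},
\end{equation*}
with $\ell>0$ small. This map is uniformly small, and so is the frozen minimizer with boundary values $\bar{u}$. Moreover, up to a small error, passing from $u$ to $\bar{u}$ saves the fraction $1-\lambda$ of the energy density, and this saving controls the distance between $Du$ and $D\bar{u}$. A single competitor then gives the comparison estimate. Gluing a map with small image across a thin annulus is familiar from the theory of harmonic maps \cite{SU,Lu}, and the annulus is selected by De Giorgi's averaging argument. A different way of avoiding Gehring's lemma, by $\mathcal{A}$-harmonic approximation, is found in Schmidt \cite{Sch}. The iteration that follows the comparison estimate is the standard one, as in \cite{DF}.

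Like \cite{DF}, we quote the estimates of Diening, Stroffolini and Verde \cite{DSV} for exact minimizers of autonomous functionals. No other regularity theorem is used. Some input of this kind is unavoidable: Theorem \ref{reg}, applied to small multiples of a solution of the $p$-Laplace system, returns Uhlenbeck's theorem \cite{U}.

For completeness we also derive the bound on the singular set $\Sigma_{u}:=\Omega\setminus\Omega_{u}$ that \cite{DF} obtains from \eqref{rs}.

\begin{corollary}\label{dim}
In the setting of Theorem \ref{reg}, let $p>1$ be such that $\varphi(t)/t^{p}$ is nondecreasing. There is $\delta=\delta(\data,p)>0$ such that $\Sigma_{u}=\emptyset$ if $p(1+\delta)\ge n$, and $\mathcal{H}^{n-p(1+\delta)}(\Sigma_{u})=0$ otherwise.
\end{corollary}

With $\delta=0$ this is immediate from \eqref{rs}. The gain $\delta>0$ comes from the classical interior Gehring argument, which appears nowhere else in this note.

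Section \ref{assec} fixes the setting and Section \ref{pre} contains the auxiliary facts. The comparison estimate is proved in Section \ref{basic}, and the two theorems in Sections \ref{te1} and \ref{te2}.

\section{Notation and main assumptions}\label{assec}
We put $\data:=(n,N,\nu,L,c_{\varphi},\vartheta,\alpha)$, with the parameters introduced below. Unless we say otherwise, $c\ge1$ depends only on $\data$, and $a\sim b$ means $a/c\le b\le ca$. Balls appearing together are concentric, $(w)_{B}$ is the mean of $w$ over $B$, and $\tau_{h}w(x):=w(x+h)-w(x)$.

\subsection{$N$-functions} Throughout, for some $c_{\varphi}\ge1$ and all $t>0$,
\begin{equation}\label{phi}
\begin{gathered}
\varphi\in C^{1}([0,\infty))\cap C^{2}((0,\infty)),\qquad\varphi(0)=\varphi'(0)=0,\\
0<c_{\varphi}^{-1}\varphi'(t)\le t\varphi''(t)\le c_{\varphi}\varphi'(t).
\end{gathered}
\end{equation}
Integration by parts gives $(1+c_{\varphi}^{-1})\varphi\le t\varphi'\le q\varphi$ with $q:=1+c_{\varphi}\ge2$. Hence, using also the concavity of $\varphi^{-1}$, for $s\ge1$ we have
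\begin{equation}\label{dbl}
\varphi(t)\sim t\varphi'(t)\sim t^{2}\varphi''(t),\qquad\varphi(st)\le s^{q}\varphi(t),\qquad\varphi^{-1}(st)\le s\varphi^{-1}(t).
\end{equation}
In particular, each of $\varphi,\varphi',\varphi''$ takes comparable values at comparable arguments. We abbreviate $V:=V_{\varphi}$, so that $\snr{V(z)}^{2}\sim\varphi(\snr{z})$. The space $W^{1,\varphi}$ consists of the weakly differentiable maps with $\varphi(\snr{w})+\varphi(\snr{Dw})\in L^{1}$, and $W^{1,\varphi}_{0}$ is the closure of $C^{\infty}_{c}$ in it.

\subsection{Variational setting} Let $0<\nu\le L$ and $\alpha,\vartheta,\gamma\in(0,1]$, and let $\partial$ denote differentiation in $z$. Each of the continuous integrands $k\in\{f,g\}$ satisfies
\begin{equation}\label{assk}
\begin{cases}
\ k(x,y,\cdot)\in C^{1}(\Mat)\cap C^{2}(\Mat\setminus\{0\}),\\
\ \nu\varphi(\snr{z})\le k(x,y,z)\le L\varphi(\snr{z}),\\
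\ \snr{\partial k(x,y,z)}\snr{z}+\snr{\partial^{2}k(x,y,z)}\snr{z}^{2}\le L\varphi(\snr{z}),\\
\ \langle\partial^{2}k(x,y,z)\xi,\xi\rangle\ge\nu\varphi''(\snr{z})\snr{\xi}^{2},\\
\ \snr{\partial k(x_{1},y,z)-\partial k(x_{2},y,z)}\snr{z}\le L\snr{x_{1}-x_{2}}^{\alpha}\varphi(\snr{z}).
\end{cases}
\end{equation}
The integrand $g$ does not depend on $y$. The integrand $f$ satisfies in addition
\begin{equation}\label{assf}
\begin{cases}
\ f(x,y,z)=\tilde{f}(x,y,\snr{z}),\\
\ \snr{f(x,y_{1},z)-f(x,y_{2},z)}\le L\snr{y_{1}-y_{2}}^{\alpha}\varphi(\snr{z}),\\
\ \snr{\partial^{2}f(x,y,z+\xi)-\partial^{2}f(x,y,z)}\le L\varphi''(\snr{z})(\snr{\xi}/\snr{z})^{\vartheta}\ \text{ if }\snr{\xi}<\snr{z}/2.
\end{cases}
\end{equation}
The radial structure $\eqref{assf}_{1}$ is a standing assumption of \cite[Section 2.3]{DF}. Finally,
\begin{equation}\label{om}
0\le\omega(r)\le Lr^{\gamma}\quad\text{for }0<r\le1.
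\end{equation}

\section{Preliminary results}\label{pre}
The first two lemmas are well known, see for instance \cite{DE}. We include their short proofs.

\begin{lemma}\label{alg}
Let $z_{1},z_{2}\in\Mat$, not both zero. Then
\begin{equation}\label{V}
\snr{V(z_{1})-V(z_{2})}^{2}\sim\varphi''(\snr{z_{1}}+\snr{z_{2}})\snr{z_{1}-z_{2}}^{2}.
\end{equation}
If $k$ satisfies \eqref{assk} and $k_{0}:=k(x,y,\cdot)$, then
\begin{equation}\label{mid}
\snr{V(z_{1})-V(z_{2})}^{2}\le c\Big[k_{0}(z_{1})+k_{0}(z_{2})-2k_{0}\Big(\frac{z_{1}+z_{2}}{2}\Big)\Big].
\end{equation}
\end{lemma}

\begin{proof}
Write $z_{i}=t_{i}e_{i}$ with $\snr{e_{i}}=1$ and, by symmetry, $t_{1}\ge t_{2}\ge0$. The function $\zeta(t):=\sqrt{t\varphi'(t)}$ satisfies $\zeta'(t)\sim\zeta(t)/t\sim\sqrt{\varphi''(t)}$, and $V(z_{i})=\zeta(t_{i})e_{i}$. If $t_{2}\le t_{1}/2$, then $\zeta(t_{2})\le\zeta(t_{1})/\sqrt{2}$, and both sides of \eqref{V} are comparable to $\varphi(t_{1})$. Otherwise, compare term by term
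\begin{align*}
\snr{V(z_{1})-V(z_{2})}^{2}&=(\zeta(t_{1})-\zeta(t_{2}))^{2}+\zeta(t_{1})\zeta(t_{2})\snr{e_{1}-e_{2}}^{2},\\
\snr{z_{1}-z_{2}}^{2}&=(t_{1}-t_{2})^{2}+t_{1}t_{2}\snr{e_{1}-e_{2}}^{2}.
\end{align*}
Next, $G(s):=k_{0}(z_{1}+s(z_{2}-z_{1}))$ is $C^{1}$, and is $C^{2}$ with $G''\ge0$ except at one point at most. So the bracket in \eqref{mid} equals $\int_{0}^{1}\min\{s,1-s\}G''(s)\,ds$. For $0\le s\le1/4$ the argument of $k_{0}$ has norm in $[t_{1}/2,t_{1}]$, whence $cG''(s)\ge\varphi''(t_{1})\snr{z_{1}-z_{2}}^{2}$. Now use \eqref{V}.
\end{proof}

\begin{lemma}\label{sp}
Let $\psi\colon[0,\infty)\to[0,\infty)$ be convex, with $\psi(0)=0$ and $\psi(st)\le s^{q}\psi(t)$ for $s\ge1$. Put $\chi:=2n/(2n-1)$. Then, for $w\in W^{1,1}(B_{r},\RN)$,
\begin{equation*}
\left(\mint_{B_{r}}\psi\Big(\frac{\snr{w-(w)_{B_{r}}}}{r}\Big)^{\chi}dx\right)^{1/\chi}\le c\mint_{B_{r}}\psi(\snr{Dw})\,dx.
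\end{equation*}
\end{lemma}

\begin{proof}
Let $K$ be the multiple of $\snr{x}^{1-n}\mathbf{1}_{\{\snr{x}<2r\}}$ with integral one, and extend $\snr{Dw}$ by zero. By the potential estimate \cite[Lemma 7.16]{GT}, $\snr{w-(w)_{B_{r}}}/r\le cK*\snr{Dw}$ in $B_{r}$. Jensen's inequality gives $\psi(\snr{w-(w)_{B_{r}}}/r)\le cK*\psi(\snr{Dw})$. Since $\|K\|_{L^{\chi}}\le cr^{n/\chi-n}$, Young's convolution inequality concludes the proof.
\end{proof}

\begin{proposition}[{\cite[Lemma 5.8 and Theorem 6.4]{DSV}}]\label{dsv}
Let $\psi$ satisfy \eqref{phi} with a constant $c_{\psi}$, and let $\snr{\psi''(t+s)-\psi''(t)}\le c_{\psi}\psi''(t)(\snr{s}/t)^{\vartheta}$ for $\snr{s}<t/2$. There are $c\ge1$ and $\beta\in(0,1)$, depending only on $n,N,c_{\psi},\vartheta$, with the following property. If $v$ is a local minimizer of $\int\psi(\snr{Dw})\,dx$ in a neighbourhood of $\overline{B}_{2R}$ and $0<s\le R$, then
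\begin{equation*}
\sup_{B_{R}}\psi(\snr{Dv})+\Big(\frac{R}{s}\Big)^{\beta}\mint_{B_{s}}\snr{V_{\psi}(Dv)-(V_{\psi}(Dv))_{B_{s}}}^{2}\,dx\le c\mint_{B_{2R}}\psi(\snr{Dv})\,dx.
\end{equation*}
\end{proposition}

We shall apply this to $\psi:=\tilde{f}(x_{0},y_{0},\cdot)$. For $\snr{e}=1$ we have $\psi''(t)=\langle\partial^{2}f(x_{0},y_{0},te)e,e\rangle\sim\varphi''(t)$, and $\psi'\sim\varphi'$ follows by integration. Together with $\eqref{assf}_{3}$, this gives the hypotheses with $c_{\psi}=c(\data)$. By \eqref{V}, applied to $\varphi$ and to $\psi$, the increments of $V$ and $V_{\psi}$ are comparable. Since $2\mint_{B}\snr{W-(W)_{B}}^{2}\,dx=\mint_{B}\mint_{B}\snr{W(x)-W(y)}^{2}\,dx\,dy$ for any $W$, the estimate becomes
\begin{equation}\label{ref}
\sup_{B_{R}}\varphi(\snr{Dv})+\Big(\frac{R}{s}\Big)^{\beta}\mint_{B_{s}}\snr{V(Dv)-(V(Dv))_{B_{s}}}^{2}\,dx\le c\mint_{B_{2R}}\varphi(\snr{Dv})\,dx.
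\end{equation}

\section{The basic comparison estimate}\label{basic}
Let $u$ be as in Theorem \ref{reg}. For $B_{r}(x_{0})\Subset\Omega$ set
\begin{equation*}
E(x_{0},r):=\mint_{B_{r}(x_{0})}\varphi(\snr{Du})\,dx,\qquad S(x_{0},r):=r^{\gamma}+r\varphi^{-1}(E(x_{0},r)).
\end{equation*}
We omit $x_{0}$ when it is fixed. Put also $\mu:=\frac{1}{2}\min\big\{\alpha,\frac{1}{2n(q+1)}\big\}$.

\begin{lemma}\label{comp}
Let $B_{r}=B_{r}(x_{0})\Subset\Omega$ with $S(r)\le1$, and let $f_{0}:=f(x_{0},(u)_{B_{r}},\cdot)$. There is a local minimizer $v$ of $\int f_{0}(Dw)\,dx$ in $B_{r/2}$ such that
\begin{equation*}
\mint_{B_{r/2}}\varphi(\snr{Dv})\,dx\le cE(r),\qquad\mint_{B_{r/2}}\snr{V(Du)-V(Dv)}^{2}\,dx\le cS(r)^{\mu}E(r).
\end{equation*}
\end{lemma}

\begin{proof}
After a translation in $\RN$ we may assume $(u)_{B_{r}}=0$. Put $\cE:=\int_{B_{r}}\varphi(\snr{Du})\,dx$ and $\ell:=\sqrt{S(r)}$, so that $r\le r^{\gamma}\le\ell\le1$. Integrating $\eqref{assk}_{5}$ along the segment from $0$ to $z$ and using $\eqref{assf}_{2}$, we get
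\begin{equation}\label{frz}
\snr{f(x,y,z)-f_{0}(z)}\le L(\ell^{\alpha}+\snr{y}^{\alpha})\varphi(\snr{z})\quad\text{for }x\in B_{r}.
\end{equation}

\emph{Step 1: shrinking $u$}. Let $\lambda:=\ell/(\ell+\snr{u})$ and $\bar{u}:=\lambda u$. The map $y\mapsto\ell y/(\ell+\snr{y})$ is $C^{1}$. Its differential at $y=u(x)$ multiplies the direction of $y$ by $\lambda^{2}$ and the orthogonal directions by $\lambda$. Hence
\begin{equation}\label{shr}
\snr{\bar{u}}\le\ell,\qquad\snr{D\bar{u}}\le\lambda\snr{Du},\qquad\snr{Du-D\bar{u}}\le2(1-\lambda)\snr{Du}.
\end{equation}
The function $f_{0}$ is convex, radial and vanishes at $0$. Also $\lambda\snr{u}^{\alpha}\le\snr{\bar{u}}^{\alpha}\le\ell^{\alpha}$. So \eqref{shr} and \eqref{frz} give
\begin{equation}\label{save}
f_{0}(D\bar{u})\le\lambda f_{0}(Du)\le\lambda f(x,u,Du)+2L\ell^{\alpha}\varphi(\snr{Du}).
\end{equation}
By the inequalities of Poincar\'e and Jensen,
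\begin{equation*}
\mint_{B_{r}}(1-\lambda)^{2n}\,dx\le\mint_{B_{r}}\frac{\snr{u}}{\ell}\,dx\le\frac{cr\varphi^{-1}(E(r))}{\ell}\le c\ell.
\end{equation*}
H\"older's inequality with exponents $2n$ and $\chi$, and Lemma \ref{sp}, therefore yield
\begin{equation}\label{low}
\int_{B_{r}}(1-\lambda)\varphi(\snr{u}/r)\,dx\le c\ell^{\frac{1}{2n}}\cE.
\end{equation}

\emph{Step 2: the competitor}. Divide $B_{r}\setminus B_{r/2}$ into $m:=\lceil\ell^{-2\mu}\rceil$ annuli of equal width. One of them, say $A=B_{s}\setminus B_{t}$, satisfies $\int_{A}\varphi(\snr{Du})\,dx\le\cE/m$. Let $v$ minimize $\int_{B_{t}}f_{0}(Dw)\,dx$ in $\bar{u}+W^{1,\varphi}_{0}(B_{t},\RN)$; it exists by the direct method and is unique by strict convexity. Projecting $v$ onto the ball $\{\snr{y}\le\ell\}$ preserves its boundary values and does not increase $\snr{Dv}$. Uniqueness, and comparison with $\bar{u}$, thus give
\begin{equation}\label{v}
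\snr{v}\le\ell,\qquad\int_{B_{t}}\varphi(\snr{Dv})\,dx\le c\,\cE.
\end{equation}
Extend $v$ by $\bar{u}$ outside $B_{t}$. Take $\eta\in C^{\infty}_{c}(B_{s},[0,1])$ with $\eta=1$ on $B_{t}$ and $\snr{D\eta}\le4m/r$, and set
\begin{equation*}
w:=v+(1-\eta)(u-\bar{u})\in u+W^{1,\varphi}_{0}(B_{s},\RN).
\end{equation*}
Then $w=v$ in $B_{t}$, while $\snr{Dw}\le\snr{Du}+4m(1-\lambda)\snr{u}/r$ in $A$. By \eqref{dbl}, the convexity of $\varphi$, \eqref{low} and the choice of $\mu$,
\begin{equation}\label{ann}
\int_{A}\varphi(\snr{Dw})\,dx\le c\big(m^{-1}+m^{q}\ell^{\frac{1}{2n}}\big)\cE\le c\ell^{2\mu}\cE.
\end{equation}

\emph{Step 3: testing}. We use \eqref{min} on $B_{s}$, where $\omega(s)\le L\ell$, and then \eqref{frz}, \eqref{v} and \eqref{ann}:
\begin{equation*}
\int_{B_{t}}f(x,u,Du)\,dx\le(1+L\ell)\int_{B_{s}}f(x,w,Dw)\,dx\le\int_{B_{t}}f_{0}(Dv)\,dx+c\ell^{2\mu}\cE.
\end{equation*}
Adding the integral of \eqref{save} over $B_{t}$, we arrive at
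\begin{equation}\label{two}
\int_{B_{t}}(1-\lambda)f(x,u,Du)\,dx+\int_{B_{t}}\big[f_{0}(D\bar{u})-f_{0}(Dv)\big]\,dx\le c\ell^{2\mu}\cE.
\end{equation}
By \eqref{V} and \eqref{shr},
\begin{equation*}
\snr{V(Du)-V(D\bar{u})}^{2}\le c(1-\lambda)^{2}\varphi(\snr{Du})\le c(1-\lambda)f(x,u,Du).
\end{equation*}
By \eqref{mid} and the minimality of $v$, tested with $(\bar{u}+v)/2$,
\begin{equation*}
\int_{B_{t}}\snr{V(D\bar{u})-V(Dv)}^{2}\,dx\le c\int_{B_{t}}\big[f_{0}(D\bar{u})-f_{0}(Dv)\big]\,dx.
\end{equation*}
So the left-hand side of \eqref{two} controls $\int_{B_{t}}\snr{V(Du)-V(Dv)}^{2}\,dx$. Since $t\ge r/2$ and $\ell^{2\mu}=S(r)^{\mu}$, this and \eqref{v} prove the lemma.
\end{proof}

\section{Proof of Theorem \ref{frac}}\label{te1}
Of the results above, only Lemma \ref{alg} is needed here. Fix $B:=B_{2r}(x_{0})\Subset\Omega$ with $r\le1/2$, and $h\in\mathbb{R}^{n}$ with $0<\snr{h}\le r/8$. We write
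\begin{equation*}
\cG(w):=\cG(w,B),\qquad\cE:=\int_{B}\varphi(\snr{Du})\,dx,\qquad H:=\snr{h}^{\alpha}+\snr{h}/r.
\end{equation*}
Take $\eta\in C^{\infty}_{c}(B,[0,1])$ with $\eta=1$ on $B_{r}$ and $\snr{D\eta}\le2/r$. Since $\snr{h\otimes D\eta}\le1/4$, the map $\Phi(x):=x+\eta(x)h$ is a diffeomorphism of $B$, equal to the identity near $\partial B$. The maps $u_{+}:=u\circ\Phi$ and $u_{-}:=u\circ\Phi^{-1}$ therefore lie in $u+W^{1,\varphi}_{0}(B,\RN)$, and $\int_{B}\varphi(\snr{Du_{\pm}})\,dx\le c\,\cE$. We shall estimate the finite quantity
\begin{equation*}
X:=\int_{B}\snr{V(Du_{+})-V(Du)}^{2}\,dx\ge\int_{B_{r}}\snr{\tau_{h}V(Du)}^{2}\,dx.
\end{equation*}

\emph{Step 1: a lower bound for the second difference of the energy}. By \eqref{min}, every competitor $w$ satisfies $\cG(w)\ge(1-\omega(2r))\cG(u)\ge\cG(u)-cr^{\gamma}\cE$. We use \eqref{mid}, and then this bound for $w=(u+u_{+})/2$ and for $w=u_{-}$:
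\begin{align}\label{below}
X/c&\le\cG(u_{+})+\cG(u)-2\cG\Big(\frac{u+u_{+}}{2}\Big)\le\cG(u_{+})-\cG(u)+cr^{\gamma}\cE\nonumber\\
&\le\cG(u_{+})+\cG(u_{-})-2\cG(u)+cr^{\gamma}\cE.
\end{align}

\emph{Step 2: an upper bound}. Put $M(x):=(D\Phi(x))^{-1}$ and
\begin{equation*}
b(x,z):=g(\Phi(x),zM(x))\det D\Phi(x)-g(x,z).
\end{equation*}
A change of variables gives $\cG(w\circ\Phi^{-1})-\cG(w)=\int_{B}b(x,Dw)\,dx$ for every $w\in W^{1,\varphi}(B,\RN)$. Taking $w=u$ and $w=u_{+}$ and subtracting, we find
\begin{equation}\label{key}
\cG(u_{+})+\cG(u_{-})-2\cG(u)=\int_{B}\big[b(x,Du)-b(x,Du_{+})\big]\,dx.
\end{equation}
We have $\snr{M-\mathrm{Id}}+\snr{\det D\Phi-1}\le c\snr{h}/r$. Moreover $\snr{zM-z}\le\snr{z}/3$, so $\snr{\partial^{2}g}\le c\varphi''(\snr{z})$ on the segment from $z$ to $zM$. Thus $\eqref{assk}_{3,5}$ imply
\begin{equation*}
\snr{\partial b(x,z)}=\snr{\partial g(\Phi(x),zM)M^{T}\det D\Phi-\partial g(x,z)}\le cH\varphi'(\snr{z}).
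\end{equation*}
With $s:=\snr{z_{1}}+\snr{z_{2}}$, the relation $\varphi'(s)^{2}\sim\varphi(s)\varphi''(s)$ and \eqref{V} now give
\begin{equation*}
\snr{b(x,z_{1})-b(x,z_{2})}\le cH\varphi'(s)\snr{z_{1}-z_{2}}\le cH\sqrt{\varphi(s)}\,\snr{V(z_{1})-V(z_{2})}.
\end{equation*}
By the Cauchy--Schwarz inequality, the right-hand side of \eqref{key} is at most $cH\sqrt{\cE X}$. Then \eqref{below} reads $X\le cH\sqrt{\cE X}+cr^{\gamma}\cE$, so $X\le c(H^{2}+r^{\gamma})\cE$. In particular,
\begin{equation}\label{loc}
\int_{B_{r}(x_{0})}\snr{\tau_{h}V(Du)}^{2}\,dx\le c\Big(\snr{h}^{2\alpha}+\frac{\snr{h}^{2}}{r^{2}}+r^{\gamma}\Big)\int_{B_{2r}(x_{0})}\varphi(\snr{Du})\,dx.
\end{equation}

\emph{Step 3: conclusion}. Let $\Omega_{0}\Subset\Omega_{1}\Subset\Omega$ be balls and choose $r:=\snr{h}^{2/(2+\gamma)}$. There is $h_{0}>0$ such that $0<\snr{h}<h_{0}$ implies $8\snr{h}\le r\le1/2$ and $3r<\dist(\Omega_{0},\partial\Omega_{1})$. Integrate \eqref{loc} over all $x_{0}$ with $\dist(x_{0},\Omega_{0})<r$ and divide by $\snr{B_{r}}$. Fubini's theorem gives
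\begin{equation*}
\int_{\Omega_{0}}\snr{\tau_{h}V(Du)}^{2}\,dx\le c\snr{h}^{2\sigma}\int_{\Omega_{1}}\varphi(\snr{Du})\,dx.
\end{equation*}
Hence $\int_{\snr{h}<h_{0}}\int_{\Omega_{0}}\snr{\tau_{h}V(Du)}^{2}\snr{h}^{-n-2\delta}\,dx\,dh$ is finite for $\delta<\sigma$. As $V(Du)\in L^{2}(\Omega_{0})$, we obtain $V(Du)\in W^{\delta,2}(\Omega_{0})$. This space embeds in $L^{2n/(n-2\delta)}(\Omega_{0})$ by \cite[Theorem 6.7]{DPV}. \qed

\begin{remark}\label{r1}
The minimum defining $\sigma$ in \cite{DF} has the third entry $\frac{\gamma(1+\alpha)}{2(1+\gamma)}$. It is redundant, since $\gamma+\gamma\alpha\ge(2+\gamma)\sigma+\gamma\sigma$. Also, the arXiv version states the theorem with $W^{1,2n/(n-2\delta)}$ in place of $L^{2n/(n-2\delta)}$, although the latter is what its proof gives. This is a misprint. If $a\colon\mathbb{R}\to[1,2]$ is H\"older continuous and nowhere differentiable, then $u(x)=\int_{0}^{x_{1}}dt/a(t)$ minimizes $\int a(x_{1})\snr{Dw}^{2}\,dx$, and $Du\notin W^{1,1}_{\loc}$.
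\end{remark}

\section{Proof of Theorem \ref{reg}}\label{te2}
We keep the notation of Section \ref{basic} and define
\begin{gather*}
\Psi(x_{0},s):=\mint_{B_{s}(x_{0})}\snr{V(Du)-(V(Du))_{B_{s}(x_{0})}}^{2}\,dx,\\
\Omega_{u}:=\Big\{x_{0}\in\Omega\colon\liminf_{r\to0}S(x_{0},r)=0\Big\}.
\end{gather*}
Every Lebesgue point of $\varphi(\snr{Du})$ lies in $\Omega_{u}$, so $\Omega_{u}$ has full measure.

\medskip
\emph{Step 1: decay estimates}. If $B_{r}\Subset\Omega$, $S(r)\le1$ and $0<s\le r$, then
\begin{align}
E(s)&\le c_{1}\big[1+(r/s)^{n}S(r)^{\mu}\big]E(r),\label{dE}\\
\Psi(s)&\le c_{1}\big[(s/r)^{\beta}+(r/s)^{n}S(r)^{\mu}\big]E(r),\label{dP}
\end{align}
with $c_{1}=c_{1}(\data)\ge1$. For $s>r/8$ this holds because $\Psi(s)\le cE(s)\le cE(r)$. For $s\le r/8$ it follows from the triangle inequality, Lemma \ref{comp}, and \eqref{ref} with $R=r/8$.

Given $\kappa\in(0,1/2]$, put $\tau:=(2c_{1})^{-1/\kappa}$ and $S_{\kappa}:=\tau^{n/\mu}<1$. If $S(R)\le S_{\kappa}$, then \eqref{dE} gives $E(\tau R)\le\tau^{-\kappa}E(R)$. By \eqref{dbl},
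\begin{equation*}
S(\tau R)\le\tau^{\gamma}R^{\gamma}+\tau^{1-\kappa}R\varphi^{-1}(E(R))\le\tau^{\gamma/2}S(R).
\end{equation*}
By induction, for all $t\in\{1,\tau,\tau^{2},\dots\}$,
\begin{equation}\label{it}
S(R)\le S_{\kappa}\quad\Longrightarrow\quad E(tR)\le t^{-\kappa}E(R)\ \text{ and }\ S(tR)\le t^{\gamma/2}.
\end{equation}

\emph{Step 2: H\"older continuity}. In this step $c$ may also depend on $\gamma$. Choose
\begin{equation*}
a:=\frac{\gamma\mu}{2(n+\beta)},\qquad\kappa:=\frac{a\beta}{2},\qquad\beta_{0}:=\frac{\kappa}{2(1+a)}.
\end{equation*}
Let $x_{0}\in\Omega_{u}$ and fix $R$ with $S(x_{0},R)<S_{\kappa}$. By continuity, $S(y,R)<S_{\kappa}$ for all $y$ near $x_{0}$, and in particular $E(y,R)\le\varphi(1/R)$. Given $0<s\le R$, take $t=\tau^{j}$ with $(\tau t)^{1+a}<s/R\le t^{1+a}$. Then \eqref{dP} with $r=tR$, together with \eqref{it}, yields
\begin{equation*}
\Psi(y,s)\le c\big(t^{a\beta}+t^{\gamma\mu/2-na}\big)t^{-\kappa}E(y,R)\le ct^{\kappa}\varphi(1/R)\le c(s/R)^{2\beta_{0}}\varphi(1/R).
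\end{equation*}
By Campanato's criterion \cite[Chapter III]{Gi}, $V(Du)$ is of class $C^{0,\beta_{0}}$ near $x_{0}$. In particular $Du$ is bounded near $x_{0}$. If $\snr{z_{1}}+\snr{z_{2}}\le T$, then \eqref{dbl}, \eqref{V} and $q\ge2$ give
\begin{equation*}
\snr{z_{1}-z_{2}}^{q}\le(\snr{z_{1}}+\snr{z_{2}})^{q-2}\snr{z_{1}-z_{2}}^{2}\le\frac{cT^{q}}{\varphi(T)}\snr{V(z_{1})-V(z_{2})}^{2}.
\end{equation*}
So $Du$ is of class $C^{0,\beta'}$ near $x_{0}$, with $\beta':=2\beta_{0}/q$. Conversely, a point near which $Du$ is bounded belongs to $\Omega_{u}$. Thus $\Omega_{u}$ is open, and it is the largest open set on which $Du$ is continuous.

\medskip
\emph{Step 3: characterization of the regular set}. Put $\varepsilon_{0}:=S_{1/2}/2$, $\varrho_{0}:=\varepsilon_{0}^{1/\gamma}$ and $\varepsilon:=\varrho_{0}^{n-1}\varepsilon_{0}$. By \eqref{it} with $\kappa=1/2$, we have $x_{0}\in\Omega_{u}$ as soon as $S(x_{0},R)\le2\varepsilon_{0}$ for one radius $R$. Condition \eqref{rs} says that $\varrho\varphi^{-1}(E(\varrho))<\varepsilon$ for some $\varrho\le1$. It holds at every point of $\Omega_{u}$ by definition. Conversely, it implies
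\begin{equation*}
S(\varrho_{0}\varrho)\le\varrho_{0}^{\gamma}+\varrho_{0}\varrho\,\varphi^{-1}(\varrho_{0}^{-n}E(\varrho))\le\varepsilon_{0}+\varrho_{0}^{1-n}\varepsilon=2\varepsilon_{0},
\end{equation*}
so that $x_{0}\in\Omega_{u}$. This completes the proof of Theorem \ref{reg}. \qed

\begin{proof}[Proof of Corollary \ref{dim}]
If $x_{0}\in\Sigma_{u}$, then $E(\varrho)\ge\varphi(\varepsilon/\varrho)\ge\varphi(\varepsilon)\varrho^{-p}$ for all small $\varrho$. Suppose that $\varphi(\snr{Du})\in L^{1+\delta}_{\loc}$ for some $\delta\ge0$. H\"older's inequality gives
\begin{equation*}
\liminf_{\varrho\to0}\varrho^{p(1+\delta)-n}\int_{B_{\varrho}(x_{0})}\varphi(\snr{Du})^{1+\delta}\,dx>0.
\end{equation*}
This happens at no point if $p(1+\delta)\ge n$, and otherwise only on an $\mathcal{H}^{n-p(1+\delta)}$-null set \cite[Section 2.4.3]{EG}.

It remains to find an admissible $\delta>0$, which is done as in \cite{GG,DE}. Let $B_{2r}\Subset\Omega$ and $r\le t<s\le2r\le1$. Set $I(t):=\int_{B_{t}}\varphi(\snr{Du})\,dx$ and $J:=\int_{B_{2r}}\varphi(\snr{u-(u)_{B_{2r}}}/r)\,dx$. Test \eqref{min} on $B_{s}$ with $u-\eta(u-(u)_{B_{2r}})$, where $\eta$ is a cut-off function between $B_{t}$ and $B_{s}$. This gives $I(t)\le c_{2}[I(s)-I(t)+r^{q}(s-t)^{-q}J]$, and hence
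\begin{equation*}
I(t)\le\frac{c_{2}}{c_{2}+1}I(s)+\Big(\frac{r}{s-t}\Big)^{q}J.
\end{equation*}
Iterating along the radii $(2-d^{j})r$, with $c_{2}/(c_{2}+1)<d^{q}<1$, we get $I(r)\le cJ$. Let $\theta:=\max\{1/p,1/\chi\}<1$. As $\varphi(s)^{\theta}/s$ is nondecreasing, $\psi(t):=\int_{0}^{t}\varphi(s)^{\theta}\,ds/s$ is convex and $\varphi(t/2)^{\theta}\le\psi(t)\le\varphi(t)^{\theta}$. Estimating $J$ by Lemma \ref{sp} for this $\psi$, we obtain
\begin{equation*}
\mint_{B_{r}}\varphi(\snr{Du})\,dx\le c\left(\mint_{B_{2r}}\varphi(\snr{Du})^{\theta}\,dx\right)^{1/\theta}.
\end{equation*}
By Gehring's lemma \cite[Chapter V, Proposition 1.1]{Gi}, this inequality on all small balls implies $\varphi(\snr{Du})\in L^{1+\delta}_{\loc}$ with $\delta=\delta(n,c,\theta)>0$.
\end{proof}

\begin{remark}\label{r2}
The parameters listed for $\varepsilon$ in \cite[Theorem 2]{DF} do not include $\gamma$, $\vartheta$ or $\alpha$, and that statement does not specify the range of $\varrho$. If only radii $\varrho\le\varrho_{0}$ are admitted in \eqref{rs}, Step 3 shows that $\varepsilon$ can be replaced by $\varepsilon_{0}$, which is independent of $\gamma$. The exponent $\vartheta$ and assumption $\eqref{assf}_{3}$ enter only through Proposition \ref{dsv}, and both disappear if one quotes Ok's recent \cite[Theorem 1.1]{Ok} instead.

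The dependence on $\alpha$, which is also present in the proof in \cite{DF}, cannot be removed. For $n=N\ge7$ the equator map minimizes the Dirichlet energy among maps from the unit ball into $\mathbb{S}^{n}$ with its boundary values \cite{JK}. By stereographic projection, $x/\snr{x}$ then minimizes $\int a(w)\snr{Dw}^{2}\,dx$ with $a(y):=\max\{1,4(1+\snr{y}^{2})^{-2}\}$. So $sx/\snr{x}$ is a minimizer for the integrand $a(y/s)\snr{z}^{2}$. For small $s>0$ and $\alpha=1/\log(1/s)$, this integrand satisfies our assumptions with $\nu$ and $L$ independent of $s$. Yet, for any fixed $\varepsilon$, \eqref{rs} holds at the singular point $0$ once $s$ is small.
\end{remark}

\begin{remark}
For $N=1$, Lemma \ref{comp} does not need the radial structure $\eqref{assf}_{1}$. Indeed $D\bar{u}=\lambda^{2}Du$, so \eqref{save} follows from convexity, and truncation replaces $Dv$ by $Dv$ or $0$. The proof therefore also covers the scalar variant noted at the end of \cite{DF}, in which Lieberman's estimates \cite{Li} take the place of Proposition \ref{dsv}.
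\end{remark}

\end{document}
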